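\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\pSWF}{\mathcal{SWF}}
\newcommand{\uSWF}{\mathbf{SWF}^u}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inv}{inv}

\title{A short construction of\\ Seiberg--Witten Floer spectra for $b_1>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

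\begin{document}
\maketitle

\begin{abstract}
Sasahira and Stoffregen associate a Seiberg--Witten Floer spectrum to a closed spin$^c$ $3$-manifold with torsion first Chern class, vanishing triple cup product and a Floer framing. Their finite-dimensional approximation uses spectral sections confined to windows of bounded width, and weighted Sobolev spaces adapted to the derivatives of those sections.

We give a shorter proof of their theorem that needs neither. The low-frequency part of an approximate trajectory solves the Seiberg--Witten equations up to an error whose bound is independent of the approximating subbundle. Our estimates survive convex combinations of vector fields, so a single limiting argument gives both existence and invariance.
\end{abstract}

\section{Introduction}

\subsection{Background}

Cohen, Jones and Segal \cite{CJS} asked when Floer homology is the homology of a stable homotopy type. In Seiberg--Witten theory, Manolescu \cite{Man} constructed such a type $\mathit{SWF}(Y,\fs)$ for rational homology spheres. He combined the Conley index with the finite-dimensional approximation of Furuta and Bauer \cite{Fur,BF}.

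When $b_1(Y)>0$, the equations live on a Hilbert bundle over the Picard torus $\Pic(Y)=H^1(Y;\R)/H^1(Y;\Z)$. Kronheimer--Manolescu \cite{KM}, Sasahira \cite{Sas} and Khandhawit--Lin--Sasahira \cite{KLS} approximated them on the universal cover of this bundle. Sasahira and Stoffregen worked on the bundle itself and obtained the following theorem, which we prove again here.

\begin{thm}[{\cite[Theorem 1.1.1]{SS}}]\label{thm:main}
Let $(Y,\fs)$ be a closed, connected spin$^c$ $3$-manifold with $c_1(\fs)$ torsion and with vanishing triple cup product on $H^1(Y;\Z)$. Then Floer framings exist, and the following hold for each Floer framing $\fP$.
\begin{enumerate}
\item Finite-dimensional approximation of the Seiberg--Witten flow gives a well-defined $S^1$-equivariant stable homotopy type $\pSWF(Y,\fs,\fP)$ parameterized over $\Pic(Y)$, and a well-defined connected simple system $\uSWF(Y,\fs,\fP)$ of $S^1$-spectra.
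\item If $\fs$ is self-conjugate and $\fP$ is $\Pin$-equivariant, both objects have $\Pin$-equivariant refinements. Here $j$ acts on $\Pic(Y)$ by conjugation.
\item The total space of $\pSWF(Y,\fs,\fP)$ is represented by a finite $S^1$-CW complex, and $\uSWF(Y,\fs,\fP)$ has the homotopy type of a finite $S^1$-CW spectrum. The same holds for $\Pin$.
\item If $b_1(Y)=0$, then $\pSWF(Y,\fs,\fP)\simeq\Sigma^{n\C}\mathit{SWF}(Y,\fs)$. The number $n$ depends only on $\fP$, and differs by an integer from Manolescu's correction term $n(Y,\fs,g)$.
\end{enumerate}
\end{thm}

Section \ref{sec:invariant} spells out the meaning of ``well-defined'', and Proposition \ref{prop:same} checks that our objects are those of \cite{SS}. Part (4) is stated in \cite{SS} with $n\in\Z$. That is the case for integral homology spheres. In general it holds after omitting the fractional part of the formal desuspension in Manolescu's definition.

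\subsection{Finite-dimensional approximation}

The equations have the form $\nabla_tx=-Lx-c(x)$, coupled to an equation for the base point $b\in\Pic(Y)$. Projecting them to a finite rank subbundle $F$ introduces a term $(\nabla_{\dot b}\pi_F)x$. There is no uniform bound for this term, because the eigenvalues of $L$ at the edge of $F$ may be very close together.

Sasahira and Stoffregen overcome this in several steps. They use the Vafa--Witten eigenvalue bound and obstruction theory to place spectral sections in windows of uniformly bounded width \cite[\S2.4]{SS}. They then estimate the derivatives of the projections, and design weighted Sobolev spaces in which the extra term tends to zero \cite[\S\S2.5--2.6]{SS}. Their limiting argument is repeated for three successive deformations that compare different subbundles, and again for a change of norm \cite[\S\S3.1, 3.4]{SS}. Finiteness is deduced from perturbation and transversality \cite[\S3.6]{SS}. We know of no other proof in the literature.

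We avoid these steps by never estimating $\nabla\pi_F$. Let $\beta_\mu$ be a smooth cutoff of the spectrum of $L$ at scale $\mu$. If $F$ contains the image of $\beta_\mu$, then
\[
\beta_\mu\pi_F=\beta_\mu,\qquad\text{while}\qquad \|\nabla\beta_\mu\|\le C/\mu
\]
regardless of spectral gaps. Hence $\beta_\mu$ turns a bounded trajectory in $F$ into a solution of the true equations up to an error $O(1/\mu)$, whatever $F$ does at higher frequencies. An energy inequality controls the part discarded by $\beta_\mu$. Both estimates are convex conditions on the vector field, so two approximations can be compared along a straight line.

The projected equation, the norms defined by an invertible perturbation of the Dirac operator, and the calculation behind the energy inequality come from \cite[\S\S2.3, 2.7]{SS}. The limiting argument and the comparison with a split flow follow the pattern of \cite{Man}. For a fixed Hilbert space, see also \cite{GIP}, and \cite{Kha}, which allows subspaces that are only asymptotically invariant. Commuting a cutoff through an equation is Friedrichs' mollifier argument. What we add is its use for an arbitrary subbundle, and the resulting treatment of invariance.

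No result of \cite{SS} is used in the proof. Besides standard elliptic theory, we rely on the existence criterion for spectral sections and on the finite-dimensional topology recalled in Appendix~\ref{app}.

\subsection{Organization}

Section \ref{sec:approx} constructs the approximate flows and proves that they share an isolating neighborhood. Section \ref{sec:welldef} compares their Conley indices and proves Theorem \ref{thm:main}. Appendix \ref{app} recalls the Conley index and proves its finiteness.

\section{Finite-dimensional approximation on 3-manifolds}\label{sec:approx}

\subsection{Spectral sections}\label{sec:sections}

Let $G=S^1$. If $\fs$ is self-conjugate we also allow $G=\Pin$. All bundles, maps and vector fields are smooth and $G$-equivariant. A \emph{representation} means $\C^p\oplus\R^q$ for $S^1$ and $\mathbb{H}^p\oplus\tilde\R^q$ for $\Pin$, and $\underline V$ is the trivial bundle with fiber $V$. Fix a smooth function $\beta:\R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$.

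Put $B=\Pic(Y)$. Fix a flat connection on the determinant line of $\fs$, induced by a spin structure if $G=\Pin$. This only selects an origin in the torus of flat connections. Given a metric $g$, the group $H^1(Y;\Z)$ acts on spinors by the harmonic gauge transformations that equal $1$ at a base point of $Y$. (The base point may be moved along with the metric in all that follows.) The Dirac operators of the flat connections form a family $D$ on the Hilbert bundle
\[
\cE=H^1(Y;\R)\times_{H^1(Y;\Z)}L^2(\mathbb S)\longrightarrow B .
\]
For an interval $I$, let $\cE(I)$ be the fiberwise closed span of the eigenvectors of $D$ with eigenvalue in $I$.

We often use the following standard fact. If $f\in C_c^\infty(\R)$, then $f(D)$ is a smooth family of smoothing operators, even when the metric varies. Indeed, a Riesz projection locally reduces $f(D)$ to a function of a smooth family of self-adjoint matrices. The same applies to the operator $L$ defined below.

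\begin{dfn}
A \emph{spectral section} (of $-D$) is a smooth family $P$ of orthogonal projections on $\cE$ which, for some $\nu$, is the identity on $\cE(-\infty,-\nu)$ and zero on $\cE(\nu,\infty)$. The difference $[P-P']$ is the index of the Fredholm family $P':\im P\to\im P'$. It lies in $K(B)$ if $G=S^1$, and in the quaternionic group $KQ(B)$ if $G=\Pin$. A \emph{Floer framing} is a class of spectral sections under the relation $[P-P']=0$.
\end{dfn}

In \cite[\S3.5]{SS} a framing is presented by a sequence of spectral sections. Its initial term $P_0$ gives a framing in the sense above.

Melrose and Piazza \cite[Proposition 1]{MP} show that, for $G=S^1$, a spectral section exists if and only if the index of $D$ vanishes in $K^1(B)$. This group is torsion free. By the families index theorem, the Chern character of the index is given by the triple cup product \cite[Proposition 6]{KM}. So Floer framings exist under the hypotheses of Theorem \ref{thm:main}.

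A \emph{perturbation} is a smooth family $\bA$ of self-adjoint operators on $\cE$, with image in some $\cE[-\nu,\nu]$, such that $D+\bA$ is invertible. The negative spectral projection of $D+\bA$ is then a spectral section, which we say is \emph{induced} by $\bA$. The converse is a variant of \cite[Lemma 8]{MP}.

\begin{lem}\label{lem:pert}
The perturbations inducing a given spectral section $P$ form a nonempty convex set. One of them satisfies
\begin{equation}\label{eq:gap}
\|(D+\bA)\phi\|_{L^2}\ge\max\{\|D\phi\|_{L^2},\|\phi\|_{L^2}\}.
\end{equation}
\end{lem}

\begin{proof}
Put $J=1-2P$. Then $\bA$ induces $P$ exactly when $D+\bA$ commutes with $J$ and $J(D+\bA)>0$. These conditions are convex. Take $\nu\ge1$ as in the definition of $P$ and set
\begin{equation}\label{eq:pert}
D+\bA=\tfrac12(D+JDJ)+2\nu\,\beta(D/2\nu)J .
\end{equation}
The operators $D$ and $J$ preserve $\cE[-\nu,\nu]$. On this space $D+\bA$ commutes with $J$, and $J(D+\bA)\ge\nu$. On its complement $J$ is the sign of $D$, and $J(D+\bA)=|D|+2\nu\beta(D/2\nu)$. Both claims follow.
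\end{proof}

\subsection{Notation and main statements}

Put
\[
\cH_k=H^1(Y;\R)\times_{H^1(Y;\Z)}\bigl(L^2_k(\mathbb S)\oplus L^2_k(\im d^*)\bigr),\qquad\cH=\cH_0,
\]
where $\im d^*$ is the space of coexact imaginary $1$-forms. The element $j$ acts by $-1$ on $B$ and on forms, and quaternionically on spinors. Let $\nabla$ be the natural flat connection on $\cH_k$. Then $\nabla D$ is Clifford multiplication by a harmonic form, so it is bounded on each $L^2_k(\mathbb S)$.

For a path $x=(\phi,\omega)$ in $\cH_2$ lying over a path $b$ in $B$, the Seiberg--Witten equations on the Coulomb slice are
\begin{equation}\label{eq:SW0}
\dot b=-q(\phi)_{\mathrm{harm}},\qquad
\nabla_t\phi=-D\phi-(\rho(\omega)-i\xi(\phi))\phi,\qquad
\dot\omega=-{*d}\omega-q(\phi)_{\mathrm{coex}} .
\end{equation}
Here $\rho$ is Clifford multiplication and $q$ is the usual quadratic map. The subscripts denote Hodge components, and $\xi(\phi)$ is the primitive of mean zero of the exact part of $iq(\phi)$. A \emph{bounded trajectory} is a solution on $\R$ that is continuous and bounded in $\cH_2$.

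The next result is the standard compactness theorem; compare \cite[Proposition 1]{Man} and \cite[\S3]{KLS}. We recall the proof because we need uniformity in the metric.

\begin{prop}\label{prop:compact}
For each $k$, all bounded trajectories lie in one bounded subset of $\cH_k$. The bound is uniform over a compact smooth family of metrics.
\end{prop}

\begin{proof}
On a time interval of fixed length, lift $b$ to $H^1(Y;\R)$, starting in a fixed fundamental domain. Write the equations as $\dot x+(D_0\oplus *d)x=f$. Apply Duhamel's formula forwards on the nonnegative spectrum and backwards on the negative spectrum. It turns $L^2_s$ bounds on $x$ and $f$ into an $L^2_{s'}$ bound on $x$, on a smaller interval, for any $s'<s+1$. A bound on $\|\phi\|_{C^0}+\|\omega\|_{L^2}$ bounds $f$ in $L^2$. With Sobolev multiplication we then bound $x$ successively in $L^2_{0.9}$, $L^2_{1.25}$, $L^2_{1.9}$ and every $L^2_k$.

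In particular, a bounded trajectory is smooth with bounded derivatives. It defines a monopole on $\R\times Y$, so the Weitzenb\"ock formula gives $\Delta|\phi|^2\le C|\phi|^2-|\phi|^4$, with $C$ determined by the scalar curvature. A limit of time translates of $|\phi|^2$ attains the supremum of $|\phi|^2$, whence $|\phi|^2\le C$. Finally, $*d$ is invertible on $\im d^*$, so Duhamel's formula on the whole line bounds $\|\omega\|_{L^2}$ by a multiple of $\sup\|q(\phi)\|_{L^2}$. All these constants are locally uniform in $g$.
\end{proof}

Given a perturbation $\bA$, put $L=(D+\bA)\oplus *d$. This family is invertible, and $\nabla L$ is bounded on each $\cH_k$. We write $\cH(I)$ for its spectral subspaces, $\pi^\pm$ for its positive and negative spectral projections, and
\[
\cH^\pm=\im\pi^\pm,\qquad x^\pm=\pi^\pm x,\qquad \beta_\mu=\beta(L/\mu),\qquad \|x\|_k=\|L^kx\|_{L^2}.
\]
After absorbing $\bA$ into the nonlinear term, (\ref{eq:SW0}) becomes
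\begin{equation}\label{eq:SW}
\dot b=-X(x),\qquad\nabla_tx=-Lx-c(x).
\end{equation}
The inequality $\|fh\|_{L^2_k}\le C(\|f\|_{C^0}\|h\|_{L^2_k}+\|h\|_{C^0}\|f\|_{L^2_k})$ shows that, on any bounded subset of $\cH_2$,
\begin{equation}\label{eq:nonlinear}
\|c(x)\|_k\le C_k\|x\|_k\quad(k\ge2),\qquad |X(x)-X(x')|+\|c(x)-c(x')\|_0\le C\|x-x'\|_2 .
\end{equation}

\begin{dfn}
A \emph{datum} is a triple $\delta=(g,\bA,w)$. Here $g$ is a metric, $\bA$ is a perturbation, and $w=(w_k)_{k\ge3}$ is a nonzero, finitely supported sequence of nonnegative numbers. We require the norm
\[
\|x\|_w=\Bigl(\sum\nolimits_kw_k\|x\|_k^2\Bigr)^{1/2}
\]
to be at most $\frac14$ along every bounded trajectory.
\end{dfn}

By Proposition \ref{prop:compact}, the requirement can always be met by scaling $w$ down. Thus $w$ records both a Sobolev norm and the radius of a large ball. The operators $\pi^\pm$ and $\beta_\mu$ are self-adjoint for the real inner product $\langle\cdot,\cdot\rangle_w$.

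A \emph{family of data} depends smoothly on a point of a compact cube $\Theta$, with a common bound on $\nu$ and on the support of $w$. The $\cH_k$ are then bundles over $\bB=B\times\Theta$. Trajectories do not move in $\Theta$, and $\nabla$ always differentiates along $B$.

\begin{dfn}
A \emph{model} $m=(\lambda,F,\tau)$ for a datum consists of
\begin{itemize}
\item a number $\lambda\ge1$, called its \emph{depth};
\item a finite rank subbundle $F=F^+\oplus F^-$, with $F^\pm\subset\cH^\pm$, such that $\cH[-\lambda,\lambda]\subset F\subset\cH[-\lambda',\lambda']$ for some $\lambda'$;
\item embeddings $\tau^\pm:F^\pm\to\underline V$, isometric for $\|\cdot\|_w$, where $V$ is a representation.
\end{itemize}
A model for a family of data is defined in the same way over $\bB$. Finitely many models $m_i$ for one datum are \emph{compatible} if there is a model $(\lambda,F,\tau)$ with $F_i\subset F$ and $\tau_i=\tau|_{F_i}$ for all $i$.
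\end{dfn}

No bound on $\lambda'$ in terms of $\lambda$ is required, and this makes models easy to find.

\begin{thm}\label{thm:models}
Every family of data has models of every depth. Any bundle $F$ as above admits embeddings $\tau$. Once $V$ is enlarged, any two choices of $\tau$ are joined by a path, and any two such paths are homotopic.
\end{thm}

A model defines a vector field $v_m$ on $M=B\times V\times V$, as follows. We write points of a fiber of $M$ as $x=(x^+,x^-)$, and use $\tau^+\oplus\tau^-$ to regard $F$ as a subbundle of $M$. Decompose $x=y+z$ with $y\in F$ and $z\perp F$. Let $\nabla'$ be the connection on the complement of $F$ obtained by projecting the trivial connection of $M$. Then $v_m$ is given by
\begin{equation}\label{eq:approx}
\dot b=-X(y),\qquad
\pi_F\bigl(\nabla_ty+Ly+c(y)\bigr)=0,\qquad
\nabla'_tz^\pm=\mp\lambda z^\pm .
\end{equation}
The middle equation is computed in $\cH$, and $\pi_F$ is the $\langle\cdot,\cdot\rangle_w$-orthogonal projection onto $F$. Since $\pi_F\nabla$ is a connection on $F$, these equations do define a smooth vector field. Put
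\[
N=\{x\in M:\ |x^+|\le1,\ |x^-|\le1\},
\]
and let $\inv(N,v)$ be the union of the complete orbits of $v$ contained in $N$.

\begin{thm}\label{thm:isolate}
For every family of data there is a number $\Lambda$ with the following property. Take finitely many compatible models $m_i$, of depth at least $\Lambda$, for one datum of the family. If $v$ is a convex combination of the $v_{m_i}$, then
\[
\inv(N,v)\subset\{|x^+|<\tfrac12,\ |x^-|<\tfrac12\}.
\]
In particular, $N$ is an isolating neighborhood for $v$.
\end{thm}

\subsection{Construction of models}

Call a map to $\cH$ \emph{band-limited} if its image lies in $\cH(I)$ for a bounded interval $I$. We use the following extension property. Let $I$ be a bounded open interval, and let $b\in\bB$ have stabilizer $G_b$. Then every $G_b$-linear map $V\to\cH(I)_b$ extends to a map $\underline V\to\cH(I)$ over $\bB$. To see this, extend the map equivariantly to the finite orbit of $b$, extend it arbitrarily to $\bB$, and average over $G$. Then apply $f(L)$, where $f\in C_c^\infty(I)$ equals $1$ at the eigenvalues of $L_b$ in $I$.

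\begin{lem}\label{lem:inject}
For every $V$ and every $\nu>0$, there are band-limited injections $\underline V\to\cH(\nu,\infty)$ and $\underline V\to\cH(-\infty,-\nu)$ over $\bB$.
\end{lem}

\begin{proof}
The spectra of $D$ and $*d$ are unbounded in both directions, so the two cases are alike and we treat the first. Let $d=\dim\bB$. By the extension property and compactness, we can choose successively disjoint bounded open intervals $I_0,\dots,I_d$ above $\nu$ with the following property: each orbit in $\bB$ has an invariant neighborhood over which $\underline V$ injects into every $\cH(I_i)$.

The quotient $\bB/G$ is a compact polyhedron of dimension $d$. Hence this cover has a finite invariant refinement colored by $0,\dots,d$, in which sets of equal color are disjoint. (Take the open stars of the barycentric subdivision of a fine triangulation.) On each set of color $i$ use an injection into $\cH(I_i)$, and add these maps with an invariant partition of unity. At each point the nonzero summands are injective and have orthogonal images, so their sum is injective.
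\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
We use the usual construction of an index bundle. The operators $T=1-\beta_{2\lambda}$ form a smooth Fredholm family on $\cH$ that commutes with $\pi^\pm$. By the extension property and compactness, there are band-limited maps $\varphi^\pm:\underline V\to\cH^\pm$ such that
\[
\im T+\im\varphi^++\im\varphi^-=\cH
\]
in every fiber. Add to $\varphi^\pm$ the injections of Lemma \ref{lem:inject}, taking $\nu$ beyond $2\lambda$ and beyond the frequencies of $\varphi^\pm$. The added terms lie in $\im T$, so the equality persists, and $\varphi^\pm$ are now injective. Therefore
\[
F=T^{-1}(\im\varphi^+\oplus\im\varphi^-)
\]
is a smooth subbundle of finite rank. It is preserved by $\pi^\pm$ and contains $\ker T\supset\cH[-\lambda,\lambda]$. It is band-limited because $x=Tx+\beta_{2\lambda}x$. On $F$ the projections $\pi^\pm$ agree with compactly supported smooth functions of $L$, so $F^\pm$ are smooth subbundles too.

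For any such $F$, the extension property, followed by $\pi_F$, gives surjections $\underline V\to F^\pm$ for a large $V$. Their adjoints are injective, and polar decomposition makes them isometric. Finally, fix one choice $\tau'$ with values in a second copy $V'$ of $V$. The homotopy $(\cos s)\tau+(\sin s)\tau'$, for $0\le s\le\pi/2$, contracts the space of embeddings in $\underline V$ inside the space of embeddings in $\underline V\oplus\underline V'$.
\end{proof}

\subsection{Derivative of cutoffs}

From now on, $C$ denotes a constant that depends only on the family of data. In particular it is independent of the model.

\begin{lem}\label{lem:derivative}
We have $\|\nabla\beta_\mu:\cH_0\to\cH_0\|\le C/\mu$ and $\|\nabla\pi^\pm:\cH_k\to\cH_k\|\le C_k$.
\end{lem}

\begin{proof}
Let $f$ be a function with $f'\in C_c^\infty(\R)$, and write $f'(t)=\int h(s)e^{ist}\,ds$. In a flat chart of the complexified bundle we have the classical identity
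\[
f(L_{b'})-f(L_b)=\int_\R h(s)\int_0^1e^{irsL_{b'}}(L_{b'}-L_b)\,e^{i(1-r)sL_b}\,dr\,ds ,
\]
which is checked by pairing eigenvectors of $L_b$ and $L_{b'}$. The operators $e^{isL}$ preserve $\|\cdot\|_k$, and $\nabla L$ is bounded on $\cH_k$. Hence $f(L)$ is differentiable on $\cH_k$, with $\|\nabla f(L)\|\le C_k\|h\|_{L^1}$. For $f(t)=\beta(t/\mu)$ we have $\|h\|_{L^1}=C/\mu$. For $\pi^\pm$, take a smooth step function whose transition lies in the spectral gap of $L$ at $0$.
\end{proof}

Let $m$ be a model of depth $\lambda$, and let $1\le\mu\le\lambda$. The self-adjoint operator $\beta_\mu$ has image in $F$, so
\begin{equation}\label{eq:key}
\beta_\mu\pi_F=\beta_\mu .
\end{equation}
For $x=y+z\in M$ we put $\beta_\mu x=\beta_\mu y\in\cH$. By (\ref{eq:key}), compatible models of depth at least $\mu$ define the same map $\beta_\mu:M\to\cH$.

\begin{prop}\label{prop:estimates}
Let $v$ be a convex combination of the vector fields of compatible models of depth at least $\mu\ge1$. Let $x(t)$ be an integral curve of $v$ in $N$, and put $u=\beta_\mu x$. Then
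\begin{gather}
|\dot b+X(u)|+\|\nabla_tu+Lu+c(u)\|_0\le C/\mu,\label{eq:low}\\
\pm\frac{d}{dt}|x^\pm|^2\le C-\mu\bigl(|x^\pm|^2-\|u^\pm\|_w^2\bigr).\label{eq:high}
\end{gather}
\end{prop}

\begin{proof}
At a given point of $N$, the quantities $\dot b$, $\nabla_tu$ and $\frac d{dt}|x^\pm|^2$ are linear in $v$. So we may assume that $v=v_m$ for a single model. Since $\|y\|_w\le\sqrt2$, we have $\|y\|_3\le C$. By (\ref{eq:nonlinear}) it follows that $|\dot b|+\|c(y)\|_w\le C$.

Applying $\beta_\mu$ to the middle equation of (\ref{eq:approx}) and using (\ref{eq:key}), we get
\[
\nabla_tu+Lu+c(u)=(\nabla_{\dot b}\beta_\mu)y+(1-\beta_\mu)c(y)+\bigl(c(u)-c(y)\bigr).
\]
Also $\dot b+X(u)=X(u)-X(y)$. The operator $1-\beta_\mu:\cH_{k+1}\to\cH_k$ has norm at most $2/\mu$, and in particular $\|u-y\|_2\le C/\mu$. Thus (\ref{eq:low}) follows from Lemma \ref{lem:derivative} and (\ref{eq:nonlinear}).

Next we differentiate $\|y^\pm\|_w^2=\sum w_k\|L^k\pi^\pm y\|_{0}^2$. By the Leibniz rule and Lemma \ref{lem:derivative}, $\nabla(L^k\pi^\pm)$ is bounded from $\cH_k$ to $\cH_0$. Hence
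\[
\Bigl|\frac d{dt}\|y^\pm\|_w^2-2\langle\nabla_ty,y^\pm\rangle_w\Bigr|\le C .
\]
Since $y^\pm\in F$, equation (\ref{eq:approx}) lets us replace $\nabla_ty$ by $-Ly-c(y)$ in this inner product. Using $2|s|\ge\mu(1-\beta(s/\mu)^2)$, we obtain
\[
\pm\frac d{dt}\|y^\pm\|_w^2\le C-2\langle|L|y^\pm,y^\pm\rangle_w\le C-\mu\bigl(\|y^\pm\|_w^2-\|u^\pm\|_w^2\bigr).
\]
Adding $\pm\frac d{dt}|z^\pm|^2=-2\lambda|z^\pm|^2\le-\mu|z^\pm|^2$ gives (\ref{eq:high}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:isolate}}

Suppose that no $\Lambda$ works. For each $n$ we then have a datum $\delta_n$ in the family and a convex combination $v_n$, formed from compatible models of depth at least $n$, for which the conclusion fails. For one of the two signs, the maximum of $|x^\pm|$ on the compact set $\inv(N,v_n)$ is at least $\frac12$. Let $x_n:\R\to N$ be an orbit that attains this maximum at $t=0$.

The left side of (\ref{eq:high}) vanishes at $t=0$. Fix $\mu=8C$, where $C\ge1$ is the constant in that inequality. Then for $n\ge\mu$,
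\begin{equation}\label{eq:lower}
\|\beta_\mu x_n(0)\|_w^2\ge\tfrac14-\tfrac18=\tfrac18 .
\end{equation}

Put $u_n=\beta_nx_n$. These paths are uniformly bounded in $\cH_3$. Lift their base paths to paths $a_n$ in $H^1(Y;\R)$, with $a_n(0)$ in a fixed fundamental domain. By (\ref{eq:low}), on each bounded time interval $a_n$ and $\dot a_n$ are bounded, and $\dot u_n$ is bounded in $L^2$. Pass to a subsequence along which $\delta_n$ converges to a datum $\delta$. By the Rellich and Arzel\`a--Ascoli theorems, a further subsequence of $(a_n,u_n)$ converges locally uniformly in $L^2$. By interpolation it converges locally uniformly in $L^2_2$.

By (\ref{eq:low}), the path $(a_n,u_n)$ solves (\ref{eq:SW}) up to an error $C/n$. Passing to the limit in the integrated equations, we see that the limit $(a,u)$ is a bounded trajectory for $\delta$. Hence $\|u(0)\|_w\le\frac14$.

For $n\ge2\mu$ we have $\beta_\mu x_n(0)=\beta_\mu u_n(0)$. Since $\beta_\mu$ is a continuous family of smoothing operators, this converges to $\beta_\mu u(0)$ in every Sobolev norm. But $\|\beta_\mu u(0)\|_w^2\le\frac1{16}$, which contradicts (\ref{eq:lower}).\qed

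\begin{rem}\label{rem:radius}
Bounded orbits of $v_m$ lie in $F$, and the flow on $F$ is unchanged when $w$ is rescaled. Fix $r$ and apply the theorem to $w,w/4,\dots,w/4^r$. It follows that, for large depth, all compact sets between $N\cap F$ and $2^r(N\cap F)$ isolate the same invariant set in $F$. So the shape and the radius of the large ball do not matter.
\end{rem}

\section{Well-definedness}\label{sec:welldef}

Call a model \emph{large} if its depth can serve as $\Lambda$ in Theorem \ref{thm:isolate} for its datum, or for its family of data. For a large model $m$ of a datum, let $I(v_m)$ and $I^u(v_m)$ be the parameterized and the ordinary Conley index of $\inv(N,v_m)$; see Appendix \ref{app}. Define
\[
\pSWF(m)=\Sigma_B^{-V}I(v_m),\qquad\uSWF(m)=\Sigma^{-V}\Sigma^\infty I^u(v_m).
\]
Enlarging $V$ to $V\oplus W$ replaces $v_m$ by its product with a linear field on $W\times W$, and likewise for convex combinations. By Theorem \ref{thm:conley}(3), this changes neither the two objects nor the continuation maps. We therefore enlarge $V$ freely.

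\subsection{Variation of approximations}

\begin{prop}\label{prop:models}
As $m$ ranges over the large models of a datum $\delta$, the objects $\pSWF(m)$ are all equivalent, and the spectra $\uSWF(m)$ form a connected simple system $\uSWF(\delta)$.
\end{prop}

\begin{proof}
Let $m_0$ and $m_1$ be large models. Both $F_i$ are band-limited, so Theorem \ref{thm:models} gives a model $(\lambda,F,\tau)$ with $F_0,F_1\subset F$. It also gives paths from $\tau_i$ to $\tau|_{F_i}$. These paths end at compatible models, whose vector fields we join by a straight line. Altogether we obtain a path from $v_{m_0}$ to $v_{m_1}$, along which $N$ is isolating by Theorem \ref{thm:isolate}. Continuation gives $\pSWF(m_0)\simeq\pSWF(m_1)$ and an equivalence
\[
\iota_{01}:\uSWF(m_0)\to\uSWF(m_1).
\]

We check that $\iota_{01}$ is independent of the choices. The paths from $\tau_i$ to $\tau|_{F_i}$ are unique up to homotopy. Two choices of $\tau$ on $F$ are joined by a path, and along it the straight lines sweep out a homotopy. Two choices of $F$ lie in a third, and we may restrict one embedding of the third to both, in which case the straight lines coincide.

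If $m_0=m_1$ we may use the constant path, so $\iota_{00}$ is the identity. For three models, use a single pair $(F,\tau)$. The three straight lines then bound a triangle of convex combinations, on which $N$ is isolating. Hence $\iota_{12}\iota_{01}=\iota_{02}$.
\end{proof}

\subsection{Variation of the metric and the Sobolev norm}

\begin{prop}\label{prop:paths}
A path of data from $\delta_0$ to $\delta_1$ induces an isomorphism $\uSWF(\delta_0)\to\uSWF(\delta_1)$ of connected simple systems. It depends only on the homotopy class of the path and respects concatenation. The parameterized stable homotopy types of $\delta_0$ and $\delta_1$ agree.
\end{prop}

\begin{proof}
Choose a large model over $B\times[0,1]$. It gives a path of vector fields on $M$ for which $N$ is isolating. Continuation gives the isomorphism and the last assertion.

Given two such models, carry out the construction of Proposition \ref{prop:models} over $B\times[0,1]$. The result is a square of vector fields for which $N$ is isolating. It shows that the two continuation maps correspond under the maps $\iota$ at the ends. So the isomorphism is independent of the model, and in particular a constant path induces the identity. Homotopy invariance now follows by choosing one model over $B\times[0,1]^2$. Compatibility with concatenation follows by choosing one model over the concatenated path.
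\end{proof}

It remains to produce enough paths of data. Part (2) below is an equivariant form of a fact about spectral sections from \cite{MP}.

\begin{lem}\label{lem:connect}
\begin{enumerate}
\item The data with a given metric and a given induced spectral section form a nonempty, simply connected set.
\item If two data have the same metric, and their spectral sections satisfy $[P-P']=0$, then they are joined by a path of data with that metric.
\item After reparameterization, any smooth path of metrics lifts to a path of data with prescribed initial point.
\end{enumerate}
\end{lem}

\begin{proof}
We may always scale $w$ down, and by Proposition \ref{prop:compact} a small multiple of $w$ serves for a whole compact family of pairs $(g,\bA)$. For fixed $(g,\bA)$, the allowed $w$ form a convex set. We can therefore ignore $w$, and (1) follows from Lemma \ref{lem:pert}.

(2) Let $F$ be the spinor part of a model for the first datum, so deep that it contains the image of $P-P'$. Then $P$ and $P'$ preserve $F$ and agree on its $L^2$-complement $F^\perp$. Thus $[PF]-[P'F]=[P-P']=0$, so $PF\oplus\underline V\cong P'F\oplus\underline V$ for some $V=\C^p$ or $\mathbb H^p$. By Lemma \ref{lem:inject} we can add to $F$ a copy of $\underline V$ at very negative frequencies. We may then assume that $PF$ and $P'F$ are isomorphic, and hence $L^2$-isometric.

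Embed $PF$ in a trivial bundle and apply Lemma \ref{lem:inject} again. This gives a third isometric copy $E$ at very positive frequencies, orthogonal to $F$ and to $\im P$. Rotate $PF$ to $E$, and then $E$ to $P'F$, keeping $P(F^\perp)$ fixed. This is a path of spectral sections from $P$ to $P'$. Now apply formula (\ref{eq:pert}) along the path, and part (1) at its ends.

(3) Identify the bundles $\cE$ for the metrics $g_t$ unitarily, using isomorphisms of the twisted spinor bundles over $Y\times B$ and correcting by the volume densities. By the elliptic estimate there is $\epsilon>0$ such that
\[
\|(D_t-D_s)\phi\|_{L^2}\le\tfrac12\max\{\|D_s\phi\|_{L^2},\|\phi\|_{L^2}\}\qquad\text{whenever }|t-s|\le\epsilon .
\]
Suppose that the lift has reached time $s$. Move its perturbation linearly to one, $\bA$, that satisfies (\ref{eq:gap}). Then $D_t+\bA$ is invertible for $s\le t\le s+\epsilon$. As $\mu\to\infty$, the operators $\bA_t=\beta(D_t/\mu)\,\bA\,\beta(D_t/\mu)$ converge to $\bA$ in norm, uniformly in $t$. For large $\mu$ they therefore form a path of perturbations, with $\bA_s=\bA$. This extends the lift by $\epsilon$, and finitely many steps complete it.
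\end{proof}

\subsection{The Seiberg--Witten invariant}\label{sec:invariant}

As in \cite[\S3.3]{SS}, framings for different metrics are identified by continuing a spectral section along a path of metrics. Lemma \ref{lem:connect} shows that this is always possible, and that any two data representing a framing $\fP$ are joined by a path.

\begin{dfn}
The type $\pSWF(Y,\fs,\fP)$ is the class of $\pSWF(m)$, for any large model $m$ of any datum representing $\fP$.

Let $(g,P)$ represent $\fP$. The system $\uSWF(Y,\fs,\fP)$ consists of the spectra $\uSWF(m)$, where $m$ is a large model of a datum $\delta$ that is equipped with a homotopy class of paths to the set of data inducing $(g,P)$. Its maps are those of Propositions \ref{prop:models} and \ref{prop:paths}.
\end{dfn}

By these propositions and Lemma \ref{lem:connect}, the type $\pSWF(Y,\fs,\fP)$ depends only on $(Y,\fs,\fP)$, and $\uSWF(Y,\fs,\fP)$ is a connected simple system. Every large model of every datum representing $\fP$, for every metric, occurs in it. Another representative of $\fP$ is joined to $(g,P)$ by a path, and such a path identifies the two systems by relabeling their members.

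\begin{rem}
We do not claim that all paths between two representatives of $\fP$ give the same identification. The corresponding choice is also present in \cite[Theorem 3.5.9]{SS}, where the comparison map is attached to a chosen equivalence of spectral systems.
\end{rem}

\subsection{Elementary properties}

\begin{prop}\label{prop:same}
The objects just defined are equivalent to those of \cite[\S3.5]{SS}.
\end{prop}

\begin{proof}
In the notation of \cite{SS}, take $Q_0=P_0^\perp$ and an integer $k_+=k_-=k>5$. Use the perturbation $\bA$ chosen there, and let $w$ be supported at $k$. The bundle $F=F_n\oplus W_n$ of \cite[\S2.3]{SS} satisfies our conditions, with depth tending to infinity with $n$. A spectral system provides isometric trivializations $F^\pm\cong\underline V^\pm$. We use these as $\tau^\pm$, for some $V$ containing $V^+$ and $V^-$.

Differentiating $y=\pi_Fy$ turns the middle equation of (\ref{eq:approx}) into
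\[
\nabla_ty=-(\nabla_{X(y)}\pi_F)y-\pi_F(Ly+c(y)),
\]
which is the approximate equation of \cite{SS}. So $v_m$ is the product of the vector field of \cite{SS} with a linear field on $(V-V^+)\times(V-V^-)$. By Remark \ref{rem:radius}, the invariant sets agree. Hence $\pSWF(m)$ is the Conley index of \cite{SS} desuspended by $V^-$, which is the definition given there. The same applies to $\uSWF(m)$.
\end{proof}

\begin{prop}\label{prop:rhs}
Part (4) of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
Here $B$ is a point. Let $w$ be supported at Manolescu's Sobolev index. Take $F=\cH[-\lambda,\lambda]$, where $\lambda$ is large and $\pm\lambda$ are not eigenvalues. Then $F$ is a sum of eigenspaces of $D\oplus *d$ and $\pi_F$ is the spectral projection, so the flow on $F$ is Manolescu's approximate flow. In \cite{Man} the projection is smoothed within distance $1$ of $\pm\lambda$. This adds a term that is bounded in $\|\cdot\|_w$ and is killed by $\beta_\mu$ for $\mu\le\lambda-1$. Thus (\ref{eq:low}) and (\ref{eq:high}), and with them Theorem \ref{thm:isolate}, hold along the straight line between the two versions. By Remark \ref{rem:radius}, the Conley index $I$ on $F$ is therefore the one in \cite{Man}.

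Let $F_0\subset F$ be the nonpositive spectral subspace of $D\oplus *d$. By the two definitions,
\[
\mathit{SWF}(Y,\fs)=\Sigma^{-n(Y,\fs,g)\C}\Sigma^{-F_0}I,\qquad\pSWF(Y,\fs,\fP)=\Sigma^{-F^-}I .
\]
The spaces $F_0$ and $F^-$ have the same $1$-form part. Let $d_0$ and $d$ be the complex dimensions of their spinor parts. Then the required equivalence holds with
\[
n=n(Y,\fs,g)+d_0-d ,
\]
and this number is independent of $\lambda$. Along a path of data, $d$ is locally constant as long as $-\lambda$ is not an eigenvalue. So is $n(Y,\fs,g)+d_0$, because the jumps of the correction term cancel the spectral flow of $D$ through zero \cite[\S\S6--7]{Man}. By Lemma \ref{lem:connect}, $n$ depends only on $\fP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Floer framings exist by Section \ref{sec:sections}. Section \ref{sec:invariant} gives the objects in (1) for $G=S^1$, and those in (2) for $G=\Pin$. The latter refine the former, because a datum, model or index pair for $\Pin$ is also one for $S^1$. Part (3) follows from Lemma \ref{lem:finite} applied to $v_m$, and part (4) is Proposition~\ref{prop:rhs}.
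\end{proof}

\appendix
\section{The Conley index}\label{app}

Let $M$ be a $G$-manifold with a $G$-map to $B$, and let $N\subset M$ be compact and $G$-invariant. Let $\mathcal X(N)$ be the space of smooth invariant vector fields $v$ such that $S=\inv(N,v)$ lies in the interior of $N$. We cut vector fields off outside a neighborhood of $N$, and write $x\cdot t$ for the flow.

An \emph{index pair} is a pair $Q'\subset Q$ of compact $G$-invariant sets with three properties. The closure of $Q\smallsetminus Q'$ is an isolating neighborhood of $S$, with $S\cap Q'=\emptyset$. The set $Q'$ is positively invariant in $Q$. Every orbit that leaves $Q$ first meets $Q'$. The pair is \emph{regular} if the time needed to reach $Q'$ is a continuous function $Q\to[0,\infty]$. For a regular pair put
\[
I(v)=Q\cup_{Q'}B,\qquad I^u(v)=Q/Q' .
\]

The space $I(v)$ is an ex-space: it has a projection to $B$ and a section. An equivalence of ex-spaces is a $G$-homotopy equivalence relative to the sections that commutes with the projections up to homotopy relative to the sections. Parameterized stable homotopy types are obtained by inverting the fiberwise suspensions $\Sigma^V_B$. A \emph{connected simple system} is a collection of objects with one distinguished homotopy class of maps for each ordered pair, such that these classes include the identities and are closed under composition.

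\begin{thm}\label{thm:conley}
Let $v\in\mathcal X(N)$.
\begin{enumerate}
\item \textup{\cite[\S\S4, 6]{Sal}} The spaces $Q/Q'$ form a connected simple system. A path in $\mathcal X(N)$ induces an equivalence between the systems at its ends. This continuation map depends only on the homotopy class of the path, and respects concatenation.
\item \textup{\cite[Theorems 2.1, 2.5]{MRS}} The equivalence class of $I(v)$ is independent of the regular index pair, and is constant along paths in $\mathcal X(N)$.
\item \textup{\cite[Theorem 2.4]{MRS}} For $\lambda>0$, the product of $v$ with the field $\dot z^\pm=\mp\lambda z^\pm$ on $W\times W$ has indices $\Sigma^W_BI(v)$ and $\Sigma^WI^u(v)$. Computed with product index pairs, the maps in (1) become their suspensions.
\end{enumerate}
\end{thm}

These references do not mention a group. Their maps and homotopies are built from the flow and the index pairs, so they are equivariant when the pairs are invariant; see also \cite{Flo}. The results are used in the same form in \cite[Appendix A]{SS}.

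The last lemma constructs an equivariant isolating block in the sense of Conley and Easton \cite{CE}. It uses a pair of Lyapunov functions, in the manner of Wilson and Yorke \cite{WY}.

\begin{lem}\label{lem:finite}
Every $v\in\mathcal X(N)$ has a regular index pair for which $I(v)$ and $I^u(v)$ have the homotopy type of finite $G$-CW complexes.
\end{lem}

\begin{proof}
Choose a smooth invariant function $h\ge0$ that vanishes exactly on $N$, and put
\[
f_\pm(x)=\int_0^\infty e^{-t^2}h(x\cdot(\pm t))\,dt .
\]
These invariant functions are smooth, since the derivatives of the flow of a compactly supported field grow at most exponentially. Their common zero set is $S$. For $x\in N$, integration by parts gives
\[
\pm(vf_\pm)(x)=\int_0^\infty2te^{-t^2}h(x\cdot(\pm t))\,dt ,
\]
which is positive whenever $f_\pm(x)>0$.

By Sard's theorem, $(f_+,f_-)$ has arbitrarily small regular values $(\epsilon_+,\epsilon_-)$ with $\epsilon_\pm>0$. For a small enough one, the set
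\[
Q=\{x\in N:\ f_+(x)\le\epsilon_+,\ f_-(x)\le\epsilon_-\}
\]
lies in the interior of $N$ and is a compact $G$-manifold with corners. The flow leaves $Q$ transversally through the face $Q'=Q\cap\{f_+=\epsilon_+\}$, and nowhere else. So $(Q,Q')$ is a regular index pair.

A compact smooth $G$-manifold, with or without boundary, is a finite $G$-CW complex \cite{Ill}. This applies to $B$, to $Q'$, and to $Q$ with its corners rounded. The inclusion $Q'\subset Q$ is a $G$-cofibration. Hence $Q\cup_{Q'}B$ and $Q/Q'$ are homotopy pushouts of finite $G$-CW complexes.
\end{proof}

\end{document}
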